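# Monopole Floer Classes Which Do Not Come from 4-Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the reduced monopole Floer homology of a homology sphere need not be spanned by the relative Seiberg–Witten invariants of the 4-manifolds which it bounds. For an infinite family of homology spheres we determine the span of all relative invariants exactly: it is the kernel of $U$, and its dimension can be an arbitrarily small fraction of that of the reduced group. Generation also fails for certain sums of two singularity links, and for certain hyperbolic homology spheres. The proofs combine the simple type theorem of He, Li and Wang with embeddings of Stein domains in Kähler surfaces.

## 0 Introduction

Okonek and Teleman [OT] proposed their quaternionic monopoles as a means of comparing the Donaldson and Seiberg–Witten invariants [W] of closed 4-manifolds. When a 4-manifold is cut along a 3-manifold, both invariants become pairings in Floer groups. It is natural to ask how much of these groups the closed invariants see. If the Floer groups are spanned by relative invariants of 4-manifolds, they can be reconstructed from the closed invariants by the universal construction of [BHMV]. A comparison of closed invariants would then lead to a comparison of Floer theories. We show that this fails on the Seiberg–Witten side, and we compute the size of the failure in a family of examples.

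Let $Y$ be an oriented integral homology 3-sphere. Its monopole Floer homology $\widehat{HM}(Y)$, with rational coefficients, is a $\mathbb Q[U]$-module of rank one. The torsion submodule is the reduced group $HM(Y)$. Every compact 4-manifold bounded by $Y$ defines classes in $\widehat{HM}(Y)$, and we denote by
$$G(Y)\subset\widehat{HM}(Y)$$
the span of all of them. We allow arbitrary fundamental groups, intersection forms, $Spin^c$-structures and cohomological insertions.

It is known that $G(Y)$ can miss the free part, since only negative definite manifolds reach it. The question concerns $HM(Y)$. For Brieskorn spheres, oriented as singularity links, Ozsváth and Szabó [OS4] proved that the Heegaard Floer homology is generated by the relative invariants of a single plumbing. Our main result shows that this changes completely after a connected sum which only shifts the grading of the Floer homology.

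Let $p,q\ge2$ be coprime with $g:=\frac12(p-1)(q-1)\ge 2$, let $k\ge g$, and put
$$Y:=\Sigma(p,q,pq-1)\ \#\ k\bigl(-\Sigma(2,3,5)\bigr).$$
We prove (Theorem 5.1) that
$$G(Y)=\ker U,\qquad G(-Y)=HM(-Y).$$
In particular
$$\dim G(Y)=2g-2,\qquad\text{whereas}\qquad \dim HM(Y)>\frac{(p^2-1)(q^2-1)}{24}-g .$$

These manifolds bound no definite 4-manifold, but this is not the cause of the failure. The sum of two copies of $\Sigma(2,2n+1,4n+1)$ bounds a negative definite plumbing, and for large $n$ its reduced group is not contained in $G$ either (Theorem 5.2). The same happens, for at least one orientation and after a suitable connected sum, for every homology sphere with $U\cdot HM(Y)\neq0$ (Corollary 5.3). There are also hyperbolic examples (Corollary 5.4).

The upper bounds for $G(Y)$ come from Witten's simple type conjecture, recently proved by He, Li and Wang [HLW]. Liu and Qin [LQ] have applied that theorem to the geography of spin 4-manifolds. The lower bounds adapt an argument of Plamenevskaya [P], which rests on the embedding theorem of Lisca and Matić [LM]. Our way of excluding definite 4-manifolds of both signs is due to Nozaki, Sato and Taniguchi [NST]. The new observation is that the two bounds meet.

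This is a structural result on Floer homology. It is more modest than the central open problems of the subject, such as the $11/8$-conjecture or the symplectic Bogomolov–Miyaoka–Yau inequality, and it does not settle any of them. All the analysis we need is contained in the quoted theorems; one of these, [HLW], is a recent preprint.

## 1 Relative invariants

All manifolds are smooth, connected and oriented, and homology spheres are integral. A *filling* of $Y$ is any compact 4-manifold $W$ with $\partial W=Y$. For a compact 4-manifold $W$ we put
$$\mathbb A(W):=\mathbb Q[U]\otimes\Lambda^*H_1(W,\mathbb Q).$$
If $X$ is closed and $b^+(X)\geq2$, the Seiberg–Witten invariant of a $Spin^c$-structure $\mathfrak s$ is a linear form $SW_{X,\mathfrak s}$ on $\mathbb A(X)$. It is supported in degree $d(\mathfrak s)$, the expected dimension of the moduli space; here $\deg U=2$. Homology orientations affect only signs, and we suppress them.

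We use the following facts from [KM, Sections 3.1–3.6, 22.5 and 27]. A $Spin^c$-structure on a union of two pieces along a homology sphere is the same as a pair of $Spin^c$-structures on the pieces. The composition laws therefore hold for individual $Spin^c$-structures.

**(F1)** A cobordism $C$ from $Y_0$ to $Y_1$, a $Spin^c$-structure on $C$ and an element of $\mathbb A(C)$ define a $\mathbb Q[U]$-linear map $\widehat{HM}(Y_0)\to\widehat{HM}(Y_1)$. These maps are compatible with composition, and the product cobordism induces the identity.

We regard a filling $W$ of $Y$, with a ball removed, as a cobordism from $S^3$ to $Y$. The image of $1\in\widehat{HM}(S^3)=\mathbb Q[U]$ is the relative invariant
$$\varphi_W(\mathfrak s,a)\in\widehat{HM}(Y),\qquad a\in\mathbb A(W).$$
It satisfies $U\varphi_W(\mathfrak s,a)=\varphi_W(\mathfrak s,Ua)$. We write $\varphi_W(\mathfrak s)$ when $a=1$.

**(F2)** If $b^+(W)\ge1$, then $\varphi_W(\mathfrak s,a)\in HM(Y)$.

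**(F3)** The space $HM(Y)$ is finite dimensional. There is a perfect pairing
$$\langle\ ,\ \rangle:HM(Y)\times HM(-Y)\longrightarrow\mathbb Q$$
for which $U$ is self-adjoint up to sign. Let $W$ and $W'$ be fillings of $Y$ and $-Y$, both with $b^+\ge1$, and put $X=W\cup_YW'$. For homogeneous $a,a'$ one has
$$SW_{X,\mathfrak s\cup\mathfrak s'}(aa')=\pm\langle\varphi_W(\mathfrak s,a),\varphi_{W'}(\mathfrak s',a')\rangle .\tag{1}$$

**(F4)** Let $W'$ be a filling of $-Y$ with $b^+(W')\ge2$, and fix $\mathfrak s'$ and a homogeneous $a'$. The form $\langle\,\cdot\,,\varphi_{W'}(\mathfrak s',a')\rangle$ extends to a linear form $\lambda$ on $\widehat{HM}(Y)$ such that
$$SW_{W\cup W',\,\mathfrak s\cup\mathfrak s'}(aa')=\pm\lambda(\varphi_W(\mathfrak s,a))\tag{2}$$
for every filling $W$ of $Y$, including those with $b^+(W)=0$. The form $\lambda$ is given by the map $\overrightarrow{HM}(W')$ of [KM, Section 3.5].

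**Definition 1.1** *The space $G(Y)$ of geometric classes is the span of all relative invariants $\varphi_W(\mathfrak s,a)$ of all fillings $W$ of $Y$. The subspace spanned by the invariants of fillings with $b^+(W)\geq1$ is denoted by $G_+(Y)$.*

Both spaces are $\mathbb Q[U]$-submodules, and $G_+(Y)\subset HM(Y)$ by (F2). By (F1), cobordism maps send geometric classes to geometric classes.

**Remark 1.2** The intersection form of a filling is unimodular, so a filling with $b^+=0$ is negative definite; we include here the case $b_2=0$. If $Y$ has no negative definite filling, then $G(Y)=G_+(Y)\subset HM(Y)$.

## 2 Simple type and orthogonality

**Theorem 2.1** ([HLW, Corollary 1.3]; see also [LQ, Theorem 2.1]) *Let $X$ be a closed 4-manifold with $b^+(X)\ge2$ and arbitrary first Betti number. Then $SW_{X,\mathfrak s}(U^j)=0$ for every $\mathfrak s$ and every $j\ge1$.*

We need the version with one-dimensional insertions.

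**Lemma 2.2** *For $X$ as above, $SW_{X,\mathfrak s}(Ua)=0$ for all $\mathfrak s$ and all $a\in\mathbb A(X)$.*

**Proof:** We may assume that $Ua=U^j\gamma_1\cdots\gamma_m$, where $j\geq1$ and the $\gamma_i$ belong to a basis of $H_1(X,\mathbb Z)/\mathrm{Tors}$. We argue by induction on $m$. The case $m=0$ is Theorem 2.1.

Let $X'$ be obtained by surgery on a loop representing $\gamma_m$. Since this loop has infinite order in homology, $b^+(X')=b^+(X)$. The classes $\gamma_1,\dots,\gamma_{m-1}$ belong to a basis of $H_1(X',\mathbb Z)/\mathrm{Tors}$. The surgery formula [OS1, Proposition 2.2] states that
$$SW_{X,\mathfrak s}(U^j\gamma_1\cdots\gamma_m)=\pm SW_{X',\mathfrak s'}(U^j\gamma_1\cdots\gamma_{m-1})$$
for the induced $Spin^c$-structure $\mathfrak s'$. The right hand side vanishes by induction. ∎

**Proposition 2.3** *Let $Y$ be a homology sphere.*

1. *One has $\langle G_+(Y),\,U\cdot G_+(-Y)\rangle=0$.*
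2. *Let $x=\varphi_{W'}(\mathfrak s')$ for a filling $W'$ of $-Y$ with $b^+(W')\geq2$. Then $\langle y,Ux\rangle=0$ for every $y\in G(Y)\cap HM(Y)$.*

**Proof:** The first assertion follows from (1) and Lemma 2.2, since $b^+(W\cup W')\ge2$.

For the second, let $\lambda$ be the form given by (F4). By (2) and Lemma 2.2, it vanishes on every class $U\varphi_W(\mathfrak s,a)$, hence on $U\cdot G(Y)$. For $y\in G(Y)\cap HM(Y)$ we obtain
$$\langle y,Ux\rangle=\pm\langle Uy,x\rangle=\pm\lambda(Uy)=0. \qquad ∎$$

**Corollary 2.4** *For every homology sphere $Y$,*
$$\dim G_+(Y)+\dim G_+(-Y)\ \le\ \dim HM(Y)+\dim\ker\bigl(U|_{HM(Y)}\bigr).\tag{3}$$

**Proof:** The space $U\cdot G_+(Y)$ is orthogonal to $G_+(-Y)$, so its dimension is at most $\dim HM(Y)-\dim G_+(-Y)$. On the other hand, its dimension is at least $\dim G_+(Y)-\dim\ker U$. ∎

## 3 Brieskorn spheres

We orient Brieskorn spheres as singularity links, and we put $P:=\Sigma(2,3,5)$. Thus $P$ bounds the negative definite $E_8$-plumbing, which we denote by $E$.

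Let $V_{p,q}$ be the trace of $(+1)$-surgery on the positive torus knot $T_{p,q}$. Then
$$\partial V_{p,q}=-\Sigma(p,q,pq-1),\qquad b^+(V_{p,q})=1 .$$
The genus $g$ of $T_{p,q}$ equals the number of gaps of the semigroup generated by $p$ and $q$. The smallest gap is $1$ and the largest is $2g-1$. For $s\geq0$ let
$$v_s:=\#\{\text{gaps}\ge g+s\}.$$
Then $v_s>0$ if and only if $s\le g-1$. If $g\ge2$, then $v_0<g$.

The $v_s$ are the torsion coefficients of the symmetrized Alexander polynomial $\Delta$ of $T_{p,q}$. Therefore
$$v_0+2\sum_{s\ge1}v_s=\tfrac12\Delta''(1)=\frac{(p^2-1)(q^2-1)}{24}.\tag{4}$$

By [KLT], $HM(Y)$ is isomorphic to the reduced Heegaard Floer homology of $Y$. We use this only as an isomorphism of ungraded $\mathbb Q[U]$-modules; no compatibility with cobordism maps is needed. By (F3), the isomorphism type does not depend on the orientation of $Y$.

The computation in [BN] gives
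$$HM(\pm\Sigma(p,q,pq-1))\simeq A_{p,q}:=\bigoplus_{s=1}^{g-1}\bigl(\mathbb Q[U]/U^{v_s}\bigr)^{\oplus2}.\tag{5}$$
This module has exactly $2g-2$ cyclic summands. In particular
$$HM(P)=0,\qquad U\cdot HM(\partial V_{2,5})=0 .\tag{6}$$

If $A_i=HM(Y_i)$, the Künneth formula [OS3, Section 6] reads
$$HM(Y_1\#Y_2)\simeq A_1\oplus A_2\oplus(A_1\otimes_{\mathbb Q[U]}A_2)\oplus \mathrm{Tor}_1^{\mathbb Q[U]}(A_1,A_2).\tag{7}$$
Hence connected sum with $\pm P$ does not change the reduced module.

We use two obstructions to the existence of negative definite fillings. The first is the correction term $d$ of [OS2]. It is additive under connected sums and changes sign with the orientation. A homology sphere with $d<0$ has no negative definite filling [OS2, Corollary 9.8]. By [BN] and [OS2, Section 8],
$$d(\Sigma(p,q,pq-1))=2v_0,\qquad d(\Sigma(2,3,6m-1))=2\quad(m\geq1).\tag{8}$$

The second is the homology cobordism invariant $r_0\in(0,\infty]$ of [NST]. It has the following properties:

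- $r_0(Y)=\infty$ if $Y$ has a negative definite filling;
- $r_0(Y_1\#Y_2)\ge\min\{r_0(Y_1),r_0(Y_2)\}$;
- $r_0(-\Sigma(p,q,pqm-1))=\dfrac1{4pq(pqm-1)}$ for $m\ge1$.

Neither obstruction requires a hypothesis on $b_1$ of the filling, since surgery on loops kills $b_1$ without changing the intersection form.

**Lemma 3.1** *Let $Z$ be a homology sphere and $\Sigma=\Sigma(p,q,pqm-1)$. If $r_0(-\Sigma)<r_0(-Z)$, then $Z\#(-\Sigma)$ has no negative definite filling.*

**Proof:** The manifold $-\Sigma$ is homology cobordant to $\bigl(Z\#(-\Sigma)\bigr)\#(-Z)$. A negative definite filling of the first summand would therefore give $r_0(-\Sigma)\ge r_0(-Z)$. ∎

**Lemma 3.2** *Let $g\geq2$ and $k>v_0$. Then neither $Y=\Sigma(p,q,pq-1)\#k(-P)$ nor $-Y$ has a negative definite filling.*

**Proof:** For $Y$ this follows from $d(Y)=2v_0-2k<0$.

For $-Y$ we apply Lemma 3.1 with $Z=kP$. We have $r_0(-Z)\geq\frac1{120}$. Since $g\geq2$ implies $pq\ge10$, we also have $r_0(-\Sigma(p,q,pq-1))\le\frac1{360}$. ∎

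## 4 Geometric classes from Kähler surfaces

Let $V$ be the trace of an oriented framed link in $S^3$. A Legendrian realization of this link will be called *admissible* if the framing of each component is $tb-1$. An admissible realization defines a Stein structure on $V$, whose first Chern class evaluates on the handles as the vector of rotation numbers [G, Proposition 2.3].

We also use two facts about complex surfaces.

- Every compact Stein domain of complex dimension two embeds holomorphically in a minimal projective surface of general type [LM, Section 3].
- On a minimal surface of general type with $b^+\ge2$, the number $SW_{X,\mathfrak s}(1)$ is $\pm1$ for the canonical $Spin^c$-structure and its conjugate, and is zero for all others [W], [M, Theorem 7.4.1].

The following proposition is a variant of the argument in [P]. The auxiliary summand $N$ in its proof takes the place of the contact invariant.

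**Proposition 4.1** *Suppose that $\partial V=-Y$ is a homology sphere and that $b^+(V)\geq1$. Consider $m$ admissible realizations with pairwise different rotation vectors. Let $\mathfrak t_1,\dots,\mathfrak t_m$ be the corresponding $Spin^c$-structures, and put $x_i:=\varphi_V(\mathfrak t_i)\in G_+(-Y)$.*

*Then there are classes $y_1,\dots,y_m\in G_+(Y)$ with*
$$Uy_i=0,\qquad\langle y_i,x_j\rangle=\pm\delta_{ij}.$$
*In particular, the $x_i$ are linearly independent in $HM(-Y)/U\cdot HM(-Y)$.*

**Proof:** Put $N:=V_{2,5}$. The knot $T_{2,5}$ has a Legendrian representative with $tb=3$ and rotation number $0$. One stabilization gives an admissible realization for $N$ with rotation number $1$.

Its split union with the $i$-th realization of our link defines a Stein structure on the boundary connected sum $V\natural N$. Embed this Stein domain in a minimal surface of general type $X_i$. Then $X_i$ contains disjoint copies of $V$ and $N$, so $b^+(X_i)\ge2$.

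The canonical $Spin^c$-structure $\mathfrak s_i$ of $X_i$ restricts to $\mathfrak t_i$ on $V$. Its Chern class takes the value $1$ on the generator of $H_2(N,\mathbb Z)$.

The manifold $W_i:=X_i\setminus\mathrm{int}\,V$ is a filling of $Y$. It contains $N$, so $b^+(W_i)\ge1$. We define
$$y_i:=\varphi_{W_i}(\mathfrak s_i|_{W_i})\in G_+(Y).$$

By (F2), the class $\varphi_N(\mathfrak s_i|_N)$ lies in $HM(\partial N)$, so by (6) it is annihilated by $U$. By (F1), $y_i$ is, up to sign, the image of this class under the map induced by the cobordism $W_i\setminus \mathrm{int}\,N$. Hence $Uy_i=0$.

Formula (1) gives
$$\langle y_i,x_j\rangle=\pm SW_{X_i,\mathfrak s_{ij}}(1),\qquad \mathfrak s_{ij}:=\mathfrak s_i|_{W_i}\cup\mathfrak t_j .$$
For $j=i$ we have $\mathfrak s_{ij}=\mathfrak s_i$, and the invariant is $\pm1$. For $j\ne i$ the structure $\mathfrak s_{ij}$ differs from $\mathfrak s_i$ on $V$, and it differs from the conjugate of $\mathfrak s_i$ on $N$. Its invariant therefore vanishes.

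Finally, the forms $\langle y_i,\cdot\,\rangle$ vanish on $U\cdot HM(-Y)$, because $Uy_i=0$. This proves the last assertion. ∎

**Lemma 4.2** *Let $g\ge2$ and $k\geq0$. The framed link defining $V_{p,q}\natural kE$ has $2g-2$ admissible realizations with pairwise different rotation vectors. The framed link defining $V_{p,q}\natural V_{p,q}$ has $(2g-2)^2$ such realizations.*

**Proof:** The knot $T_{p,q}$ has a Legendrian representative with $tb=2g-1$ and rotation number $0$ [EH]. Stabilizing it $2g-3$ times gives $tb=2$. By choosing the signs of the stabilizations we obtain every odd rotation number $r$ with $|r|\le2g-3$. There are $2g-2$ such numbers.

The link defining $E$ is realized by Legendrian unknots with $tb=-1$. Both assertions follow by taking split unions. ∎

## 5 The space of geometric classes

We can now prove the main result.

**Theorem 5.1** *Let $p,q\ge2$ be coprime with $g=\frac12(p-1)(q-1)\ge2$. Let $k>v_0$, for instance $k\ge g$, and put*
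$$Y=\Sigma(p,q,pq-1)\ \#\ k(-P).$$
*Then*
$$G(Y)=\ker\bigl(U:\widehat{HM}(Y)\to\widehat{HM}(Y)\bigr),\qquad G(-Y)=HM(-Y).$$
*Moreover*
$$\dim G(Y)=2g-2,\qquad\dim HM(Y)=\frac{(p^2-1)(q^2-1)}{24}-v_0 .$$

**Proof:** By (5), (6) and (7), both $HM(Y)$ and $HM(-Y)$ are isomorphic to $A_{p,q}$. The formula for $\dim HM(Y)$ follows from (4).

The kernel of $U$ on $\widehat{HM}(Y)$ is contained in the torsion submodule $HM(Y)$. Since $A_{p,q}$ has $2g-2$ cyclic summands,
$$\dim\ker U=\dim HM(-Y)/U\cdot HM(-Y)=2g-2 .\tag{9}$$
By Lemma 3.2 and Remark 1.2,
$$G(\pm Y)=G_+(\pm Y)\subset HM(\pm Y).\tag{10}$$

The manifold $V:=V_{p,q}\natural kE$ has boundary $-Y$ and $b^+(V)=1$. Proposition 4.1 and Lemma 4.2 provide classes $x_i\in G_+(-Y)$ and $y_i\in G_+(Y)$ for $1\le i\le 2g-2$.

By (9), the $x_i$ form a basis of $HM(-Y)/U\cdot HM(-Y)$. Since $U$ is nilpotent on $HM(-Y)$, they generate this module. Together with (10) this gives
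$$G(-Y)=G_+(-Y)=HM(-Y).$$

Now let $y\in G(Y)=G_+(Y)$. By Proposition 2.3, $Uy$ is orthogonal to $G_+(-Y)=HM(-Y)$. The pairing is perfect, so $Uy=0$. Hence $G(Y)\subset\ker U$.

Conversely, the $y_i$ are $2g-2$ linearly independent geometric classes in $\ker U$. By (9) they span it. ∎

In these examples (3) is an equality. The pairing of $G(Y)$ with $G(-Y)$ records the Seiberg–Witten invariants of all closed 4-manifolds separated by $Y$, and its rank is only $2g-2$.

For $(p,q)=(2,2n+1)$ one has $g=n$ and $v_s=\lceil\frac{n-s}2\rceil$ for $0\le s\le n$. Thus
$$\dim G(Y)=2n-2,\qquad\dim HM(Y)=\lfloor n^2/2\rfloor ,$$
and the ratio tends to zero. The first strict inclusion in this series occurs for $\Sigma(2,9,17)\#3(-P)$, where the two dimensions are $6$ and $8$.

The next examples do have negative definite fillings.

**Theorem 5.2** *Let $j\ge1$ and $n\ge 9j+1$. Put $\Sigma=\Sigma(2,2n+1,4n+1)$ and $Y=\Sigma\#\Sigma$. Then there is a class $y\in HM(Y)$ such that $U^{j-1}y$ is not geometric.*

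**Proof:** Put $a:=2n-2$, so that $a\geq18j$. The module $A_{2,2n+1}$ has $a$ cyclic summands, and at most $4j$ of them have length $\le j$.

The tensor product and the $\mathrm{Tor}_1$ of two cyclic modules of lengths $l$ and $l'$ are both cyclic of length $\min(l,l')$. By (7), the number of cyclic summands of $HM(-Y)$ of length $\le j$ is therefore at most
$$2\cdot4j+2\cdot(2\cdot 4j\cdot a)=8j(2a+1)<a^2 .$$
In a cyclic module of length $>j$, the kernel of $U^j$ is contained in the image of $U$. It follows that the image of $\ker U^j$ in $HM(-Y)/U\cdot HM(-Y)$ has dimension less than $a^2$.

The manifold $V:=V_{2,2n+1}\natural V_{2,2n+1}$ has boundary $-Y$ and $b^+(V)=2$. By Proposition 4.1 and Lemma 4.2, it has $a^2$ relative invariants which are linearly independent modulo $U\cdot HM(-Y)$. One of them, say $x$, must satisfy $U^jx\ne0$.

Choose $y\in HM(Y)$ with $\langle y,U^jx\rangle\neq0$. Then $\langle U^{j-1}y,Ux\rangle\ne0$. By the second part of Proposition 2.3, $U^{j-1}y\notin G(Y)$. ∎

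**Corollary 5.3** *Let $Y$ be any homology sphere with $U\cdot HM(Y)\ne0$. There are $k,m\geq1$ such that, for at least one orientation of*
$$M=Y\ \#\ kP\ \#\ \bigl(-\Sigma(2,3,6m-1)\bigr),$$
*the geometric classes form a proper submodule of the reduced Floer homology.*

**Proof:** Choose $k$ with $d(Y)+2k-2>0$. By (8), $d(-M)<0$ for every $m$, so $-M$ has no negative definite filling.

Now choose $m$ so large that Lemma 3.1 applies to $Z=Y\#kP$. Then $M$ has no negative definite filling either. Hence $G(\pm M)=G_+(\pm M)\subset HM(\pm M)$.

By (7), $U$ acts non-trivially on $HM(M)$. Inequality (3) now gives
$$\dim G(M)+\dim G(-M)<2\dim HM(M). \qquad ∎$$

**Corollary 5.4** *For every $j\geq1$ there is a hyperbolic homology sphere $Y'$ with a class $y'\in HM(Y')$ such that $U^{j-1}y'$ is not geometric.*

**Proof:** Take $Y$ and $y$ as in Theorem 5.2. By Ruberman's theorem on invertible homology cobordisms [R, Theorem 2.6], there is a hyperbolic 3-manifold $Y'$ which separates $Y\times[0,1]$ into two homology cobordisms.

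By (F1), these cobordisms induce $\mathbb Q[U]$-linear maps
$$\widehat{HM}(Y)\xrightarrow{\ \alpha\ }\widehat{HM}(Y')\xrightarrow{\ \beta\ }\widehat{HM}(Y)$$
with $\beta\alpha=\pm\mathrm{id}$. The class $y':=\alpha(y)$ is torsion, so it lies in $HM(Y')$. If $U^{j-1}y'$ were geometric, then so would be $\beta(U^{j-1}y')=\pm U^{j-1}y$, a contradiction. ∎

## References

[BHMV] Blanchet, C.; Habegger, N.; Masbaum, G.; Vogel, P.: *Topological quantum field theories derived from the Kauffman bracket*, Topology 34, 883–927 (1995)

[BN] Borodzik, M.; Némethi, A.: *Heegaard–Floer homologies of (+1) surgeries on torus knots*, Acta Math. Hungar. 139, 303–319 (2013)

[EH] Etnyre, J.; Honda, K.: *Knots and contact geometry I: torus knots and the figure eight knot*, J. Symplectic Geom. 1, 63–120 (2001)

[G] Gompf, R.: *Handlebody construction of Stein surfaces*, Ann. of Math. 148, 619–693 (1998)

[HLW] He; Li; Wang: *The Seiberg–Witten simple type conjecture*, Preprint, arXiv:2612.19395 (2026)

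[KLT] Kutluhan, Ç.; Lee, Y.-J.; Taubes, C. H.: *HF = HM, I–V*, Geom. Topol. 24 (2020)

[KM] Kronheimer, P.; Mrowka, T.: *Monopoles and three-manifolds*, Cambridge University Press (2007)

[LM] Lisca, P.; Matić, G.: *Tight contact structures and Seiberg–Witten invariants*, Invent. Math. 129, 509–525 (1997)

[LQ] Liu, T.; Qin, Y.: *Seiberg–Witten simple type and the geography of spin four-manifolds*, Preprint, arXiv:2612.40427 (2026)

[M] Morgan, J.: *The Seiberg–Witten equations and applications to the topology of smooth four-manifolds*, Princeton University Press (1996)

[NST] Nozaki, Y.; Sato, K.; Taniguchi, M.: *Filtered instanton Floer homology and the homology cobordism group*, J. Eur. Math. Soc. 26 (2024)

[OS1] Ozsváth, P.; Szabó, Z.: *Higher type adjunction inequalities in Seiberg–Witten theory*, J. Diff. Geom. 55, 385–440 (2000)

[OS2] Ozsváth, P.; Szabó, Z.: *Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary*, Adv. Math. 173, 179–261 (2003)

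[OS3] Ozsváth, P.; Szabó, Z.: *Holomorphic disks and three-manifold invariants: properties and applications*, Ann. of Math. 159, 1159–1245 (2004)

[OS4] Ozsváth, P.; Szabó, Z.: *On the Floer homology of plumbed three-manifolds*, Geom. Topol. 7, 185–224 (2003)

[OT] Okonek, Ch.; Teleman, A.: *Quaternionic monopoles*, Comm. Math. Phys. 180, 363–388 (1996)

[P] Plamenevskaya, O.: *Contact structures with distinct Heegaard Floer invariants*, Math. Res. Lett. 11, 547–561 (2004)

[R] Ruberman, D.: *Seifert surfaces of knots in $S^4$*, Pacific J. Math. 145, 97–116 (1990)

[W] Witten, E.: *Monopoles and four-manifolds*, Math. Res. Lett. 1, 769–796 (1994)
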